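\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremstar}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sExt}{\mathscr{E}\kern-1pt xt}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}

\title{A short proof of the projectivization formula}
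\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jiang and Leung's semiorthogonal decomposition of $D^b_{\rm coh}(\PP(\sG))$, where $\sG$ is a coherent sheaf of homological dimension at most one on a regular scheme. The proof pushes forward one Koszul complex, and then uses the fact that a coherent sheaf is not isomorphic to a proper direct summand of itself. It works directly over the given base, in any characteristic. It allows singular projectivizations, and it yields the same Fourier--Mukai functor as the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Write $D(X)$ for the bounded derived category of coherent sheaves on a scheme $X$. By the work of Beilinson \cite{Bei} and Orlov \cite{Or92}, a $\PP^{r-1}$-bundle over $X$ has a derived category built from $r$ copies of $D(X)$. When the dimension of the fibers is allowed to jump, a further component appears.

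\subsection{Projectivization formula}
Let $X$ be a regular scheme, and let $\sG$ be a coherent sheaf on $X$ of rank $r$ and homological dimension $\le 1$. Jiang and Leung \cite[Thm.~3.1, Thm.~3.4]{JL} identified the further component for $\PP(\sG)$.

\begin{theoremstar}[Projectivization formula, see Thm.~\ref{thm:map} and Thm.~\ref{thm:sheaf}]
If $Y_+=\PP(\sG)$ and $Y_-=\PP(\sExt^1(\sG,\sO_X))$ have the expected dimensions, then there is a fully faithful Fourier--Mukai functor $\Phi\colon D(Y_-)\to D(Y_+)$ such that
$$D(Y_+)=\big\langle \Phi(D(Y_-)),\ D(X)(1),\ldots,D(X)(r)\big\rangle .$$
If $Y_+\times_XY_-$ also has the expected dimension, its structure sheaf is a kernel for $\Phi$.
\end{theoremstar}

The purpose of this paper is to give a simpler proof, which runs as follows. Choose a resolution $0\to\sF\to\sE\to\sG\to0$ by vector bundles of ranks $f$ and $e$, so that $Y_+\subset\PP(\sE)$ and $Y_-\subset\PP(\sF^\vee)$. Pairing with Beilinson's bundles $\Omega^j(j)$ assigns to each $A\in D(Y_+)$ its ``coordinates'' $\alpha_0(A),\ldots,\alpha_{e-1}(A)\in D(X)$. In a similar way, each $B\in D(Y_-)$ has coordinates $\beta_0(B),\ldots,\beta_{f-1}(B)\in D(X)$. An object with zero coordinates is zero, and the orthogonal $\shA$ of the $r$ copies of $D(X)$ is defined by the vanishing of the last $r$ of the $\alpha_j$.

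One Koszul computation, applied to $\sF\to\sE$ and to its dual, shows that $\Phi$ takes values in $\shA$, and that both $\Phi\colon D(Y_-)\to\shA$ and its right adjoint preserve coordinates up to isomorphism. This already forces $\Phi$ to be an equivalence onto $\shA$ (Lem.~\ref{lem:cancel}). Full faithfulness and generation are thus obtained together, and we never compute the effect of $\Phi$ on a morphism.

\subsection{Related works}
A local form of the formula follows from Kuznetsov's homological projective duality \cite{Kuz}. The proof in \cite{JL} embeds both $D(Y_\pm)$ into the derived category of a hypersurface $\shH$ by Orlov's hyperplane section theorem \cite{Or06}. It then compares the two subcategories by the ``chess game'' theorem of Jiang, Leung and Xie \cite{JLX}, which builds on Thomas's work \cite{Tho}. We take the scheme $\shH$, the functor $\Phi$ and the identification of its kernel from \cite{JL}, but use neither of these two theorems. The Koszul complex on $\shH$ is also known; see \cite[\S 8]{Kuz} and \cite[Rmk.~2.4]{JL}.

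Toda gave another proof in \cite[Thm.~4.6.11]{To1}. In \cite{To2} he treated Quot schemes over smooth complex varieties, using Koszul duality and categorified Hall products.

Closest to this paper are the works of Buchweitz, Leuschke and Van den Bergh \cite{BLV} and of Jiang \cite{J21}. For the generic matrix, \cite[Thm.~D]{BLV} proves full faithfulness by constructing tilting bundles from exterior powers and comparing their endomorphism algebras. Jiang computes Lascoux-type resolutions of the images of generators, again for the generic matrix, and deduces the decomposition in that case. He then reaches a general base through a theory of base change and descent for relative Fourier--Mukai transforms \cite[Thm.~6.16]{J21}; see \cite{J22,J23} for extensions to derived schemes.

The idea of matching exterior powers on the two sides comes from these papers, and our Lem.~\ref{lem:koszul} is essentially the rank one case of Jiang's computation, carried out over $X$. Our contribution is the observation that, by Lem.~\ref{lem:cancel}, this computation on objects suffices. The proof therefore needs no reduction to the generic matrix, no base change or descent of decompositions, and no tilting theory, mutations, matrix factorizations or derived schemes.

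\subsection{Conventions}
As in \cite{JL}, schemes are noetherian, separated and of finite Krull dimension over an arbitrary field $\kk$, and $\PP(\sG)=\operatorname{Proj}\operatorname{Sym}^\bullet\sG$. Throughout, $X$ is a connected regular scheme. Functors between derived categories are derived, and we often omit pullbacks of vector bundles from the notation. We use the following standard facts.
\begin{itemize}
\item The projection formula holds for all complexes with quasi-coherent cohomology. Base change holds for Tor-independent Cartesian squares, in particular when one of the two maps is flat \cite[Prop.~3.9.4, Thm.~3.10.3]{Lip}.
\item If $g$ is a projective bundle or a regular closed immersion, there are adjoint functors $g^*\dashv g_*\dashv g^!$ between the bounded derived categories of coherent sheaves \cite[Ch.~III]{Har}.
\item A section of a vector bundle of rank $c$ is \emph{regular} if its components in some (equivalently, any) local frame form a regular sequence at each of its zeros. Its Koszul complex then resolves the structure sheaf of the zero scheme. On a Cohen--Macaulay scheme, a section is regular if and only if its zero scheme is empty or of pure codimension $c$, and the zero scheme is then Cohen--Macaulay \cite[\S\S16--17]{Mat}.
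\end{itemize}

\section{Preparation: cancellation and Koszul complexes}

\subsection{Semiorthogonal decompositions and equivalences}\label{sec:sod}
A semiorthogonal decomposition $\shT=\langle\shA_0,\ldots,\shA_r\rangle$ is a sequence of full triangulated subcategories which generate $\shT$ under cones and satisfy $\Hom(\shA_k,\shA_l)=0$ for $k>l$. Suppose that $\shA_1,\ldots,\shA_r$ satisfy this vanishing, and are the images of fully faithful exact functors with right adjoints. Then $\shT=\langle\shA_0,\shA_1,\ldots,\shA_r\rangle$, where $\shA_0$ is the common kernel of these adjoints \cite{Bon}. Indeed, an object is decomposed by taking the cone of the counit for $\shA_r$, then for $\shA_{r-1}$, and so on.

We will identify $\shA_0$ by the following criterion.

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $\Phi\colon\shB\to\shA$ be an exact functor of triangulated categories with right adjoint $\Psi$. Let $\alpha\colon\shA\to D(X)$ and $\beta\colon\shB\to D(X)$ be additive functors which send nonzero objects to nonzero objects. Suppose that for all $A\in\shA$ and $B\in\shB$ there exist isomorphisms, not necessarily natural,
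$$\alpha(\Phi B)\simeq\beta(B),\qquad \beta(\Psi A)\simeq\alpha(A).$$
Then $\Phi$ is an equivalence.
\end{lemma}

\begin{proof}
Let $C$ be a cone of the unit $\eta_B\colon B\to\Psi\Phi B$. By the triangle identity, $\Phi(\eta_B)$ has a left inverse, so $\Phi\Psi\Phi B\simeq\Phi B\oplus\Phi C$. Hence $M:=\alpha(\Phi B)$ satisfies
$$M\simeq\beta(\Psi\Phi B)\simeq\alpha(\Phi\Psi\Phi B)\simeq M\oplus\alpha(\Phi C)\simeq M\oplus\beta(C).$$
The cohomology sheaves of these complexes are coherent. Comparing the dimensions of their fibers at each point of $X$, we get $\beta(C)=0$ by Nakayama's lemma. So $C=0$, and the unit is an isomorphism.

Let $C'$ be a cone of the counit $\epsilon_A\colon\Phi\Psi A\to A$. Since $\Psi(\epsilon_A)\circ\eta_{\Psi A}=\mathrm{id}$, the map $\Psi(\epsilon_A)$ is invertible, so $\Psi C'=0$. Then $\alpha(C')\simeq\beta(\Psi C')=0$, and $C'=0$.
\end{proof}

The first half of this proof is a variant of the known fact that the unit is invertible whenever $\Psi\Phi$ is naturally isomorphic to the identity \cite[Lem.~A1.1.1]{Joh}; here coherence takes the place of naturality. The second half is the standard argument of \cite[Lem.~2.1]{BKR}.

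\subsection{Projective bundles}
Let $\sV$ be a vector bundle of rank $n\ge1$ on $X$, let $a\colon\PP(\sV)\to X$ be the projection, and put $\sK=\Ker(\sV\to\sO(1))=\Omega_a(1)$. The next lemma goes back to Beilinson \cite{Bei}; we include a proof.

\begin{lemma}\label{lem:beilinson}
Let $M\in D(\PP(\sV))$.
\begin{enumerate}
\item For $0\le i,j<n$, the complex $a_*\big((\wedge^j\sK)(-i)\big)$ is isomorphic to $\sO_X[-j]$ if $i=j$, and is zero otherwise.
\item Let $0\le m\le n$. Then $a_*(M\otimes\wedge^j\sK)=0$ for all $m\le j<n$ if and only if $a_*(M(-k))=0$ for all $1\le k\le n-m$.
\item If $a_*(M\otimes\wedge^j\sK)=0$ for all $0\le j<n$, then $M=0$. The same holds with $\sK^\vee$ in place of $\sK$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $a_*\sO=\sO_X$ and $a_*\sO(-k)=0$ for $0<k<n$. The Koszul complex of the surjection $\sV(-1)\to\sO$ is exact. For $0\le j<n$, its twist by $\sO(j)$ breaks into two exact sequences:
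\begin{gather}
0\to(\wedge^n\sV)(j-n)\to\cdots\to(\wedge^{j+1}\sV)(-1)\to\wedge^j\sK\to0,\label{eqn:left}\\
0\to\wedge^j\sK\to\wedge^j\sV\to(\wedge^{j-1}\sV)(1)\to\cdots\to\sO(j)\to0.\label{eqn:right}
\end{gather}

(1) Twist by $\sO(-i)$ and push forward, using \eqref{eqn:left} if $i<j$ and \eqref{eqn:right} if $i\ge j$.

(2) Use descending induction on $m$; the case $m=n$ is vacuous. If the equivalent conditions for $m+1$ hold, then \eqref{eqn:left} shows that $a_*(M\otimes\wedge^m\sK)$ is a shift of $\det\sV\otimes a_*(M(m-n))$.

(3) By (2), $a_*(M(k))=0$ for $-n\le k\le-1$. The exact Koszul complex extends this vanishing to $k=0,1,2,\ldots$ in turn. As $\sO(1)$ is relatively ample, $M=0$. For the last assertion, apply this to $M\otimes\det\sK^\vee$, using $\wedge^j\sK^\vee\simeq\wedge^{n-1-j}\sK\otimes\det\sK^\vee$.
\end{proof}

\subsection{Cayley's trick and the functor $\Phi$}\label{sec:cayley}
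Let $\sigma\colon\sF\to\sE$ be a map of vector bundles on $X$ of ranks $f,e\ge1$. In this subsection we assume no inequality between $e$ and $f$. Put
\begin{align*}
&\PP_+=\PP(\sE), && \sK_+=\Ker(\sE\to\sO_{\PP_+}(1)), && Y_+=\PP(\Coker\sigma)\subset\PP_+,\\
&\PP_-=\PP(\sF^\vee), && \sK_-=\Ker(\sF^\vee\to\sO_{\PP_-}(1)), && Y_-=\PP(\Coker\sigma^\vee)\subset\PP_-,
\end{align*}
with projections $a_\pm\colon\PP_\pm\to X$ and $\pi_\pm\colon Y_\pm\to X$. Then $Y_+$ and $Y_-$ are the zero schemes of
$$s_+\colon\sO_{\PP_+}(-1)\to\sE^\vee\xrightarrow{\sigma^\vee}\sF^\vee
\qquad\text{and}\qquad
s_-\colon\sO_{\PP_-}(-1)\to\sF\xrightarrow{\sigma}\sE .$$
\emph{We assume that the sections $s_+$ and $s_-$ are regular.} Replacing $\sigma$ by $\sigma^\vee$ exchanges the signs $+$ and $-$, and the ranks $e$ and $f$.

Let $\shH\subset\PP_+\times_X\PP_-$ be the zero scheme of the composite
$$s\colon\sO(0,-1)\to\sF\xrightarrow{\sigma}\sE\to\sO(1,0),$$
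and let $h\colon\shH\to X$ be the projection. The scheme $\shH$ contains $Z_+=Y_+\times_X\PP_-$ and $Z_-=\PP_+\times_XY_-$. So we have maps over $X$
$$Y_+\xleftarrow{\ p_+\ }Z_+\xrightarrow{\ \iota_+\ }\shH\xleftarrow{\ \iota_-\ }Z_-\xrightarrow{\ p_-\ }Y_-,$$
where $p_\pm$ are projective bundles and $\iota_\pm$ are closed immersions.

On $\shH$ the map $s_-$ takes values in $\sK_+$. It thus gives a section $t$ of $\sK_+\otimes\sO(0,1)$ on $\shH$, with zero scheme $Z_-$. This section is regular. Indeed, the pullback of $s_-$ to $\PP_+\times_X\PP_-$ is regular by flatness. In a local splitting $\sE\simeq\sO(1,0)\oplus\sK_+$ its components are $(s,t_1,\ldots,t_{e-1})$, so $t_1,\ldots,t_{e-1}$ is a regular sequence modulo $s$. Therefore $\iota_-$ is a regular immersion, and
\begin{equation}\label{eqn:koszul}
\iota_{-*}\sO_{Z_-}\simeq\big[\cdots\to\wedge^2\sK_+^\vee\otimes\sO(0,-2)\to\sK_+^\vee\otimes\sO(0,-1)\to\sO_\shH\big].
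\end{equation}
By symmetry, $\iota_+$ is a regular immersion as well. Following \cite{JL}, define
\begin{equation}\label{eqn:Phi}
\Phi=p_{+*}\,\iota_+^*\,\iota_{-*}\,p_-^*\colon D(Y_-)\to D(Y_+),\qquad
\Phi'=p_{-*}\,\iota_-^*\,\iota_{+*}\,p_+^*\colon D(Y_+)\to D(Y_-).
\end{equation}
These are Fourier--Mukai functors, being composites of pullbacks and pushforwards. The functor $\Phi$ has the right adjoint $\Psi=p_{-*}\,\iota_-^!\,\iota_{+*}\,p_+^!$, of which we only need the existence.

\begin{lemma}\label{lem:koszul}
For $0\le j<f$ there is a morphism
$$\theta_j\colon\wedge^j\sK_+^\vee\longrightarrow\Phi(\wedge^j\sK_-)$$
in $D(Y_+)$ whose cone is an iterated extension of objects $\pi_+^*Q_i\otimes\wedge^i\sK_+^\vee$, where $f\le i<e$ and each $Q_i$ is a perfect complex on $X$. In particular, $\theta_j$ is an isomorphism if $e\le f$.
\end{lemma}

\begin{proof}
The bundle $\wedge^j\sK_-$ is defined on all of $\shH$, so $\iota_{-*}p_-^*(\wedge^j\sK_-)\simeq\wedge^j\sK_-\otimes\iota_{-*}\sO_{Z_-}$. By \eqref{eqn:koszul}, $\Phi(\wedge^j\sK_-)\simeq p_{+*}C$ for a complex of vector bundles $C$ on $Z_+=Y_+\times_X\PP_-$ with terms
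$$C^{-i}=\wedge^i\sK_+^\vee\boxtimes(\wedge^j\sK_-)(-i),\qquad i\ge0.$$
These vanish for $i\ge e$, since $\sK_+$ has rank $e-1$. Base change and the projection formula give
$$p_{+*}C^{-i}\simeq\wedge^i\sK_+^\vee\otimes\pi_+^*\,a_{-*}\big((\wedge^j\sK_-)(-i)\big).$$
The terms with $i<f$ form a subcomplex $C'\subset C$. By Lem.~\ref{lem:beilinson}(1), $p_{+*}$ kills those with $i\ne j$, and $p_{+*}C'\simeq p_{+*}C^{-j}[j]\simeq\wedge^j\sK_+^\vee$. Let $\theta_j$ be the map $p_{+*}C'\to p_{+*}C$. Its cone $p_{+*}(C/C')$ is an iterated extension of the objects $p_{+*}C^{-i}[i]$ with $f\le i<e$.
\end{proof}

\section{Projectivization formula}

Let $\sigma\colon\sF\to\sE$ be a map of vector bundles of ranks $f$ and $e$ on the regular scheme $X$. Keep the notation $\PP_\pm$, $Y_\pm$, $\pi_\pm$ of \S\ref{sec:cayley}, and put $W=Y_+\times_XY_-$, with projections $q_\pm\colon W\to Y_\pm$. The expected dimensions of $Y_+$, $Y_-$ and $W$ are
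$$\dim X+e-f-1,\qquad\dim X+f-e-1,\qquad\dim X-1.$$
To \emph{have the expected dimension} means to be empty or of pure codimension $f$, $e$, $e+f-1$ in $\PP_+$, $\PP_-$, $\PP_+\times_X\PP_-$ respectively. For nonempty schemes of finite type over $\kk$, this just says that the dimension is the number displayed. In general, it is the sense in which the hypothesis is used in the proof of \cite[Thm.~3.1]{JL}. In particular, $Y_\pm$ has the expected dimension exactly when $s_\pm$ is regular.

\begin{theorem}[{Jiang--Leung \cite[Thm.~3.1]{JL}}]\label{thm:map}
Suppose that $r=e-f\ge0$, and that $Y_+=\PP(\Coker\sigma)$ and $Y_-=\PP(\Coker\sigma^\vee)$ have the expected dimensions.
\begin{enumerate}
\item If $r\ge1$, then $\pi_+^*(-)\otimes\sO(k)\colon D(X)\to D(Y_+)$ is fully faithful for every $k\in\ZZ$. Denote its image by $D(X)(k)$.
\item The functor $\Phi$ of \eqref{eqn:Phi} is fully faithful, and there is a semiorthogonal decomposition
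$$D(Y_+)=\big\langle\Phi(D(Y_-)),\ D(X)(1),\ldots,D(X)(r)\big\rangle.$$
\item If $W$ also has the expected dimension, then $\Phi\simeq q_{+*}\,q_-^*$.
\end{enumerate}
\end{theorem}

For $f\ge e$, apply the theorem to $\sigma^\vee$; this gives the corresponding decomposition of $D(Y_-)$, with $\Phi'$ in place of $\Phi$. For $e=f$ the theorem says that $\Phi$ is an equivalence. The condition $r\ge1$ in (1) is left implicit in \cite{JL}. It is needed, since for $e=f=1$ the map $\pi_+$ is the inclusion of a divisor.

\begin{proof}[Proof of Theorem \ref{thm:map}]
If $f=0$, then $Y_-$ is empty and this is the projective bundle formula \cite{Or92}. So assume $f\ge1$. For $A\in D(Y_+)$ and $B\in D(Y_-)$, define the coordinates
$$\alpha_j(A)=\pi_{+*}(\wedge^j\sK_+\otimes A),\qquad\beta_j(B)=\pi_{-*}(\wedge^j\sK_-^\vee\otimes B).$$
They are objects of $D(X)$, and $\beta_j=0$ for $j\ge f$ because $\sK_-$ has rank $f-1$. Put
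$$\shA=\{A\in D(Y_+)\mid\alpha_j(A)=0\text{ for }f\le j<e\}.$$
We will apply Lem.~\ref{lem:beilinson} to objects on $Y_\pm$ by pushing them forward to $\PP_\pm$, which kills no nonzero object.

\medskip\noindent\emph{Step 1: (1) holds, and $D(Y_+)=\langle\shA,D(X)(1),\ldots,D(X)(r)\rangle$.}
There is nothing to prove if $r=0$, so let $r\ge1$. The Koszul complex of $s_+$ resolves $\sO_{Y_+}(-k)$ by the bundles $(\wedge^i\sF)(-i-k)$ on $\PP_+$, where $0\le i\le f$. If $0\le k<r$, then $0\le i+k<e$. Hence $\sO_X\to\pi_{+*}\sO_{Y_+}$ is an isomorphism, and $\pi_{+*}\sO_{Y_+}(-k)=0$ for $0<k<r$. For $P,P'\in D(X)$ we have
$$\Hom\big(\pi_+^*P\otimes\sO(k),\ \pi_+^*P'\otimes\sO(l)\big)=\Hom\big(P,\ P'\otimes\pi_{+*}\sO_{Y_+}(l-k)\big).$$
This gives (1) and the semiorthogonality of $D(X)(1),\ldots,D(X)(r)$. The right adjoints of these $r$ embeddings are $A\mapsto\pi_{+*}(A(-k))$, $1\le k\le r$. Their common kernel is $\shA$, by Lem.~\ref{lem:beilinson}(2) with $m=f$. Now apply \S\ref{sec:sod}.

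\medskip\noindent\emph{Step 2: $\alpha_j(\Phi B)\simeq\beta_j(B)$ for $B\in D(Y_-)$ and $0\le j<e$.}
For a vector bundle $V$ on $Y_+$, the projection formulas for $p_+,\iota_+$ and for $\iota_-,p_-$ give
$$\pi_{+*}(V\otimes\Phi B)\simeq h_*\big(\iota_{+*}p_+^*V\otimes\iota_{-*}p_-^*B\big)\simeq\pi_{-*}(\Phi'V\otimes B).$$
Take $V=\wedge^j\sK_+$. Since $f\le e$, the last assertion of Lem.~\ref{lem:koszul} applies to $\sigma^\vee$, and gives $\Phi'V\simeq\wedge^j\sK_-^\vee$. This proves the claim. Taking $j\ge f$, we see that $\Phi$ takes values in $\shA$.

\medskip\noindent\emph{Step 3: $\beta_j(\Psi A)\simeq\alpha_j(A)$ for $A\in\shA$ and $0\le j<f$.}
Let $P\in D(X)$. For $f\le i<e$ and any perfect complex $Q$ on $X$,
$$\Hom\big(\pi_+^*P\otimes\pi_+^*Q\otimes\wedge^i\sK_+^\vee,\ A\big)=\Hom\big(P\otimes Q,\ \alpha_i(A)\big)=0.$$
So by Lem.~\ref{lem:koszul}, $\Hom(-,A)$ turns $\mathrm{id}_{\pi_+^*P}\otimes\theta_j$ into an isomorphism. We obtain isomorphisms, natural in $P$:
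\begin{align*}
\Hom\big(P,\beta_j(\Psi A)\big)&\simeq\Hom\big(\Phi(\pi_-^*P\otimes\wedge^j\sK_-),\ A\big)&&\text{(adjunction)}\\
&\simeq\Hom\big(\pi_+^*P\otimes\Phi(\wedge^j\sK_-),\ A\big)&&\text{(projection formula)}\\
&\simeq\Hom\big(\pi_+^*P\otimes\wedge^j\sK_+^\vee,\ A\big)&&\text{(via $\theta_j$)}\\
&\simeq\Hom\big(P,\alpha_j(A)\big)&&\text{(adjunction)}.
\end{align*}
The claim follows from Yoneda's lemma.

\medskip\noindent\emph{Step 4: proof of (2).}
By Lem.~\ref{lem:beilinson}(3) and the definition of $\shA$, the functors
$$\alpha=\bigoplus_{j=0}^{f-1}\alpha_j\colon\shA\to D(X),\qquad\beta=\bigoplus_{j=0}^{f-1}\beta_j\colon D(Y_-)\to D(X)$$
send nonzero objects to nonzero objects. By Steps 2 and 3, Lem.~\ref{lem:cancel} applies to $\Phi\colon D(Y_-)\to\shA$ and its right adjoint $\Psi|_\shA$. So $\Phi$ is an equivalence onto $\shA$, and (2) follows from Step 1.

\medskip\noindent\emph{Step 5: proof of (3).}
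The scheme $W=Z_+\times_\shH Z_-$ is the zero scheme of $t|_{Z_+}$, and $Z_+$ is Cohen--Macaulay of codimension $f$ in $\PP_+\times_X\PP_-$. If $W$ has the expected dimension, it has codimension $e-1$ in $Z_+$, so $t|_{Z_+}$ is regular. Hence \eqref{eqn:koszul} remains a resolution after restriction to $Z_+$, which means that $\iota_+$ and $\iota_-$ are Tor-independent. Let $w_\pm\colon W\to Z_\pm$ be the inclusions. Base change gives $\iota_+^*\iota_{-*}\simeq w_{+*}w_-^*$, and so $\Phi\simeq p_{+*}w_{+*}w_-^*p_-^*=q_{+*}q_-^*$.
\end{proof}

\begin{theorem}[{Projectivization formula, Jiang--Leung \cite[Thm.~3.4]{JL}}]\label{thm:sheaf}
Let $\sG$ be a coherent sheaf of rank $r$ and homological dimension $\le1$ on a regular scheme $X$. Suppose that $Y_+=\PP(\sG)$ and $Y_-=\PP(\sExt^1(\sG,\sO_X))$ have the expected dimensions $\dim X+r-1$ and $\dim X-r-1$. Then there is a semiorthogonal decomposition
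$$D(\PP(\sG))=\big\langle\Phi\big(D(\PP(\sExt^1(\sG,\sO_X)))\big),\ D(X)(1),\ldots,D(X)(r)\big\rangle,$$
where $\Phi$ is a fully faithful Fourier--Mukai functor, and $D(X)(k)$ is the image of the fully faithful functor $\pi_+^*(-)\otimes\sO_{\PP(\sG)}(k)$. If $Y_+\times_XY_-$ has the expected dimension $\dim X-1$, then $\Phi\simeq q_{+*}\,q_-^*$.
\end{theorem}

\begin{proof}
A regular separated noetherian scheme has an ample family of line bundles \cite[II, 2.2.7.1]{SGA6}, so $\sG$ is a quotient of a vector bundle $\sE$. The kernel $\sF$ is locally free, because $\sG$ has homological dimension $\le1$. For the inclusion $\sigma\colon\sF\to\sE$ we have $e-f=r$, $\Coker\sigma=\sG$ and $\Coker\sigma^\vee=\sExt^1(\sG,\sO_X)$. Apply Thm.~\ref{thm:map}.
\end{proof}

\begin{remark}
The schemes $Y_\pm$ need not be smooth, reduced or irreducible. In Thm.~\ref{thm:map}(1) and (2), the regularity of $X$ served only to turn the dimension hypotheses into the regularity of $s_\pm$. These two statements therefore hold over a singular base too, with the same proof, whenever $s_+$ and $s_-$ are regular sections.
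\end{remark}

\end{document}
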